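\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}[section]
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\qp{{\mathbb Q}_p}
\def\zp{{\mathbb Z}_p}
\def\CH{{\mathrm{CH}}}
\def\reg{{\mathrm{reg}}}
\def\Hom{{\mathrm{Hom}}}
\def\GL{{\mathrm{GL}}}
\def\Van{{\mathrm{Van}}}
\def\Res{{\mathrm{Res}}}
\def\NS{{\mathrm{NS}}}
\def\fix{{\mathrm{fix}}}
\def\ptor{{p\text{-}\mathrm{tors}}}
\def\Sh{{\mathrm{Sha}}}
\def\Sel{{\mathfrak S}}
\def\OO{{\mathfrak o}}
\def\cX{{\mathscr X}}
\def\cG{{\mathscr G}}
\def\ol#1{\overline{#1}}
\def\lra{\longrightarrow}

\begin{document}
\title[$p$-adic regulators, ranks and finiteness]
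{The $p$-adic regulator conjecture, ranks of $K$-groups and finiteness for arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch and Kato conjectured that $p$-adic regulator maps identify the higher Chow groups of a smooth projective variety over a number field with Selmer groups. We prove that this conjecture, for a single prime $p$, implies Jannsen's vanishing conjecture in negative weights and Beilinson's formula for the rank of $K_m$ for every $m\ge 2$. We also prove that the surjectivity of the regulator maps on $\CH^r(X,m)$ in the range $m\ge r$ is equivalent to the finiteness of the $p$-primary torsion in higher Chow groups of integral models. Both results rest on an unconditional theorem on second Galois cohomology groups, which also gives an unconditional finiteness result for Kummer surfaces.
\end{abstract}
\maketitle

\section{Introduction}

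Let $k$ be a number field, let $p$ be a prime and let $X$ be a smooth projective variety over $k$. For integers $r\ge 0$ and $m\ge 1$ put
\[ i:=2r-m-1,\qquad V:=H^i(\ol X,\qp(r)). \]
The representation $V$ has weight $-m-1$. The $p$-adic regulator map
\[ \reg^{r,m}:\CH^r(X,m)\otimes\qp\lra H^1_g(k,V) \]
takes values in the space of those classes which are de Rham at $p$ and unramified almost everywhere. Bloch and Kato (\cite{BK}, Conjecture 5.3) predict that both of the following conditions hold.
\begin{enumerate}
\item[] {\bf S}$(r,m)$: {\it $\reg^{r,m}$ is surjective.}
\item[] {\bf I}$(r,m)$: {\it $\reg^{r,m}$ is injective.}
\end{enumerate}
Saito and Sato \cite{SS} related {\bf S}$(2,1)$ to the finiteness of $\CH^2(X)_\ptor$ and of an unramified cohomology group. We address two questions which their work suggests. Does the conjecture determine the size of higher Chow groups? And is it a finiteness statement in other bidegrees as well?

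Both questions meet the same obstacle, namely that the dimension of $H^1_g(k,V)$ is unknown. Put $V^D:=V^\vee(1)$. Let
\[ \Sel(V)\subset H^1(k,V^D) \]
be the space of classes which vanish at all finite places $v\nmid p$ and lie in $H^1_e(k_v,V^D)$ at the places $v\mid p$. Put
\[ a_v(V):=\begin{cases}\dim H^0(k_v,V^D)&(v\nmid p),\\
\dim_{\qp} D_{\mathrm{cris},v}(V^D)^{\varphi=1}&(v\mid p).\end{cases} \]
For $m\ge2$, global duality gives (see \S\ref{ss:sel})
\begin{equation}\label{eq:dim}
\dim H^1_g(k,V)=\dim_\R H^{i+1}_{\mathscr D}(X_{/\R},\R(r))+\sum_{v\nmid\infty}a_v(V)+\dim\Sel(V).
\end{equation}
The first term on the right involves the real Deligne cohomology of $X$ viewed as a scheme over $\Q$. The number $a_v(V)$ vanishes if $X$ has good reduction at $v$, and for all $v$ if $r>i+1$. The last term is expected to be zero. For $r>i+1$ this is part (a) of Jannsen's conjecture (\cite{Ja1}, Conjecture 1), which asserts that
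\[ H^2(G_S,H^i(\ol X,\qp(r)))=0. \]
Here $G_S$ is the Galois group of the maximal extension of $k$ unramified outside a sufficiently large finite set $S$ of places.

Soul\'e proved Jannsen's statement for $i=0$ \cite{So}. For a modular form it holds for all but finitely many twists by Kato's work \cite{Ka}. See \cite{Ba} for Hecke characters of imaginary quadratic fields and \cite{Kh} for analogues over finite and local fields. It was also known to follow, by comparing dimensions, from the bijectivity of the $p$-adic regulator \emph{together with} that of Beilinson's regulator (cf.\ \cite{Ja1}). Our first result says that no archimedean hypothesis is needed, in any weight $\le-3$.

\begin{mthm}\label{thmA}
Fix $p$, and assume {\bf S}$(r,m)$ and {\bf I}$(r,m)$ for all $r$, all $m\ge1$ and all smooth projective varieties over finite extensions of $k$. Then the following hold for every $X$, every $r$ and every $m\ge2$.
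\begin{enumerate}
\item[(1)] $\Sel(V)=0$.
\item[(2)] $H^2(G_S,V)$ injects into $\bigoplus_{v\in S}H^2(k_v,V)$. It is zero if $r>i+1$.
\item[(3)] The group $\CH^r(X,m)$ has rank
\[ \dim_\R H^{i+1}_{\mathscr D}(X_{/\R},\R(r))+\sum_{v\nmid\infty}a_v(V). \]
\end{enumerate}
\end{mthm}

The number in (3) is the rank predicted by Beilinson \cite{Be}, with the usual correction at bad places for classes which are not integral. Summing over $r$ gives the rank of $K_m(X)$. We do not assume that Galois representations are semisimple.

We turn to the second question. For large $S$, let $\cX_S$ be a smooth projective model of $X$ over the ring $\OO_S$ of $S$-integers.

\begin{mthm}\label{thmB}
Let $m\ge r\ge2$.
\begin{enumerate}
\item[(1)] Assume {\bf S}$(r,m)$ for $X$, and {\bf S}$(r-1,m-1)$ for $X_{k'}$ for all finite extensions $k'/k$. Then $\CH^r(\cX_S,m-1)_\ptor$ is finite for all large $S$.
\item[(2)] If $\CH^r(\cX_S,m-1)_\ptor$ is finite for some $S$, then {\bf S}$(r,m)$ holds for $X$.
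\end{enumerate}
\end{mthm}

Thus, over all finite extensions of $k$ and throughout the range $m\ge r\ge2$, the conjecture on the image of the regulator is equivalent to a finiteness statement. This is the counterpart of the first main theorem of \cite{SS}, whose bidegree $(2,1)$ lies just outside our range. Here $p$ is arbitrary and the Tate conjecture is not needed. In the same range, the whole conjecture can be expressed without Galois cohomology.

\begin{mthm}\label{thmC}
For given $X$ and $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] {\bf S}$(r,m)$ and {\bf I}$(r,m)$ hold for $X':=X_{k'}$, for all finite $k'/k$ and all $m\ge r\ge2$.
\item[(b)] For all such $k'$, $r$ and $m$, we have:
\begin{enumerate}
\item[{\bf F1}:] $\CH^r(\cX'_S,m-1)_\ptor$ is finite for all large $S$.
\item[{\bf F2}:] $\CH^r(X',m)\otimes\Z_{(p)}$ modulo torsion is finitely generated over $\Z_{(p)}$.
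\item[{\bf F3}:] The product $\CH^{r-1}(X',m-1)\otimes k'^\times\to\CH^r(X',m)\otimes\Q$ is zero.
\end{enumerate}
\end{enumerate}
\end{mthm}

These three theorems are implications between open statements. We do not prove the regulator conjecture itself. The remaining two results are unconditional. Let $\Sh^q_S(W)$ denote the kernel of $H^q(G_S,W)\to\bigoplus_{v\in S}H^q(k_v,W)$.

\begin{mthm}\label{thmD}
\begin{enumerate}
\item[(1)] Let $r\ge i+2$. There is a finite extension $k'/k$ such that, for large $S$, the group $H^2(G_S,H^i(\ol X,\qp(r)))$ is spanned by the corestrictions of the classes $\xi\cup c$. Here $\xi$ runs through $H^1(G_{k',S},H^i(\ol X,\qp(r-1)))$ and $c$ through the $S$-units of $k'$.
\item[(2)] Let $X$ be geometrically connected of dimension $d$, and let $(d+3)/2\le r\le d+1$. There is a dense open subset $Y\subset X$ such that the map
\[ \Sh^2_S(H^d(\ol X,\qp(r)))\lra H^2(G_S,H^d(\ol Y,\qp(r))) \]
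is zero for large $S$.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{thmE}
Let $E_1$ and $E_2$ be elliptic curves over $k$ without complex multiplication, and assume that $j(E_1)$ is integral. Let $X$ be the Kummer surface of $E_1\times E_2$. Then for each prime $p$, the group $\CH^3(\cX_S,1)_\ptor$ is finite for all large $S$.
\end{mthm}

The idea of the proofs is as follows. A class $\eta\in\Sel(V)$ cannot be detected at a good prime, because Frobenius has no fixed vector in $V(-1)$. We embed $V(-1)$ in a mixed representation $E$ in which Frobenius elements do have fixed vectors, in such a way that the span of these vectors contains $V(-1)$. The regulator conjecture lifts $\eta$ to a class with values in $E^\vee$ which vanishes at every place away from $p$. Chebotarev's theorem then forces $\eta=0$.

Several ingredients have precedents. The analysis of locally trivial classes through the Lie algebra of the Galois image goes back to Serre \cite{Se1}. Flach \cite{Fl} annihilated a Selmer group by motivic classes ramified at auxiliary primes, in a case where $V(-1)$ itself has fixed vectors. Complements of ample divisors are the main tool in Jannsen's Hasse principle with torsion coefficients \cite{Ja2}. Lemma \ref{lem:tube} below is a weak form of a theorem of Schnell \cite{Sc}.

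The Galois-theoretic arguments, including Theorem \ref{thmD}\,(1), occupy \S\ref{s:gal}. Theorems \ref{thmB} and \ref{thmE} are proved in \S\ref{s:tors}. In \S\ref{s:geom} we construct $E$ from hyperplane sections and deduce Theorem \ref{thmD}\,(2). Theorem \ref{thmA} is proved in \S\ref{s:van} and Theorem \ref{thmC} in \S\ref{s:conv}.

\section*{Notation}

A \emph{representation} is a continuous finite-dimensional $\qp$-representation of $G_k$ which is unramified almost everywhere. It is \emph{mixed} if it has a finite increasing filtration by subrepresentations whose $w$-th graded piece is pure of weight $w$.

The letter $S$ denotes a finite set of places. It contains the infinite places, the places above $p$, and the places at which the objects under discussion are ramified, are not pure or have bad reduction. ``For large $S$'' means for all $S$ containing some fixed finite set. We use the same letter for the set of places above $S$ in a finite extension $k'$, and write $G_{k',S}$ for the corresponding Galois group.

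A \emph{Frobenius element} of $G_S$ is a geometric Frobenius element at some place outside $S$. These elements are dense in $G_S$. A bar denotes base change to $\ol k$, and $H^i(\ol Y)$ stands for $H^i(\ol Y,\qp)$.

\section{Preliminaries on Galois cohomology}\label{s:gal}

\subsection{Selmer groups}\label{ss:sel}
We will use the following standard facts (see \cite{BK}, \S3, \cite{FP} and \cite{Ne}). Let $W$ be a mixed representation.
\begin{enumerate}
\item[(G1)] Let $R\Gamma_c(W)$ be the fibre of $R\Gamma(G_S,W)\to\bigoplus_{v\in S,\,v\nmid\infty}R\Gamma(k_v,W)$. Then $H^q(G_S,W)$ is dual to $H^{3-q}_c(W^D)$, and $\Sh^2_S(W)$ is dual to $\Sh^1_S(W^D)$. These dualities are functorial in $W$.
\item[(G2)] For $v\notin S$, the restriction of a class of $H^1(k,W)$ to the inertia group at $v$ is an element of $H^0(k_v,W(-1))$. If $-2$ is not a weight of $W$, then $H^q(G_S,W)$ does not change when $S$ is enlarged.
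\item[(G3)] Let $W$ be de Rham at $v\mid p$, and put $t_v(W):=D_{\mathrm{dR},v}(W)/F^0$. The group $H^1_g(k_v,W)$ classifies de Rham extensions of $\qp$ by $W$. It is the annihilator of $H^1_e(k_v,W^D)=\exp(t_v(W^D))$, and
\[ \dim H^1_g(k_v,W)-\dim H^0(k_v,W)=\dim_{\qp}t_v(W)+a_v(W). \]
For $v\nmid p$ the same formula holds with $H^1_g=H^1$ and $t_v=0$.
\end{enumerate}

For de Rham $W$, let $H^1_g(G_S,W)$ be the space of classes in $H^1(G_S,W)$ which are de Rham at $p$. Let $\Sel_S(W)$ be the space of classes in $H^1(G_S,W^D)$ which lie in $H^1_e$ at the places above $p$ and vanish at the other places of $S$.

The spaces $\Sel_S(W)$ and $\Sh^1_S(W^D)$ are finite-dimensional and decrease as $S$ grows. They are therefore constant for large $S$. In particular, for large $S$ we have $\Sel_S(W)=\Sel(W)$, and the elements of both spaces vanish at every $v\notin S$.

Let $V$ be as in the introduction, with $m\ge2$. We have $H^0(k,V)=H^0(k,V^D)=0$. Duality, the global Euler characteristic formula and (G3) give
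\[ \dim H^1_g(k,V)-\dim\Sel(V)=\sum_{v\mid p}\dim t_v(V)-\sum_{v\mid\infty}\dim H^0(k_v,V)+\sum_{v\nmid\infty}a_v(V). \]
The first two sums together are
\[ \dim_\Q H^i_{\mathrm{dR}}(X/k)/F^r-\dim_\Q H^i(X(\C),\Q(r))^+, \]
which is the dimension of $H^{i+1}_{\mathscr D}(X_{/\R},\R(r))$. This proves \eqref{eq:dim}.

\begin{lem}\label{lem:local}
Let $V=H^i(\ol X)(r)$.
\begin{enumerate}
\item[(1)] If $r\ge i+1$, then $H^1_e(k_v,V^D)=0$ and $H^1_g(k_v,V)=H^1(k_v,V)$ for $v\mid p$.
\item[(2)] If $r\ge i+2$, then $a_v(V)=0$, $H^0(k_v,V^D)=0$ and $H^2(k_v,V)=0$ for all finite $v$.
\end{enumerate}
\end{lem}
\begin{proof}
The jumps of the Hodge filtration of $V^D$ lie in $[r-i-1,r-1]$. For $r\ge i+1$ this gives $t_v(V^D)=0$, and (1) follows.

Let $r\ge i+2$. For $v\mid p$, weak admissibility shows that the slopes of $\varphi$ on $D_{\mathrm{cris},v}(V^D)$ are at least $1$. For $v\nmid p$, the weights of a lift of Frobenius on $H^i(\ol X)$ lie in $[0,2i]$, by alterations \cite{dJ} and the weight spectral sequence \cite{RZ}. So its weights on $V^D$ are positive. In both cases we get $a_v(V)=0$ and $H^0(k_v,V^D)=0$. The last assertion follows by local duality.
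\end{proof}

\begin{lem}\label{lem:lift}
Let $0\to A\to B\to C\to0$ be an exact sequence of de Rham representations of $G_S$. If $H^1_g(G_S,B)\to H^1_g(G_S,C)$ is surjective, then so is $\Sel_S(B)\to\Sel_S(A)$.
\end{lem}
\begin{proof}
For $W\in\{A,B,C\}$ let $K(W)$ be the fibre of
\[ R\Gamma(G_S,W^D)\oplus\bigoplus_{v\mid p}t_v(W^D)[-1]\lra\bigoplus_{v\in S,\,v\nmid\infty}R\Gamma(k_v,W^D), \]
where the second component is the exponential map. To obtain a map of complexes, compute $R\Gamma(k_v,W^D)$ for $v\mid p$ by continuous cochains of
\[ W^D\otimes\big[\,\mathrm{Fil}^{-n}B_{\mathrm{cris}}^{\varphi=1}\to\mathrm{Fil}^{-n}B_{\mathrm{dR}}/B^+_{\mathrm{dR}}\,\big]\qquad(n\gg0). \]
Each term in this construction is exact in $W$. So there is a distinguished triangle $K(C)\to K(B)\to K(A)$.

By construction, the image of $H^1K(W)$ in $H^1(G_S,W^D)$ is $\Sel_S(W)$. The group $H^2K(W)$ is the cokernel of $\bigoplus_{v\mid p}t_v(W^D)\to H^2_c(W^D)$. By (G1) and (G3) it is dual to $H^1_g(G_S,W)$. The hypothesis therefore says that $H^2K(C)\to H^2K(B)$ is injective. Hence $H^1K(B)\to H^1K(A)$ is surjective.
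\end{proof}

\subsection{Fixed vectors}
Let $E$ be a representation of $G_S$ and let $\cG$ be the image of $G_S$ in $\GL(E)$. The function $g\mapsto\dim E^g$ on $\cG$ is upper semicontinuous, so it is locally constant on a dense open set. Let $\Omega\subset G_S$ be the inverse image of the largest such set, and put
\[ E^\fix:=\sum_{g\in\Omega}E^g. \]
This is a subrepresentation, because $\Omega$ is stable under conjugation.

\begin{keylem}\label{key}
Let $E$ be mixed, let $U$ be pure of negative weight, and let $f:U\to E$ be a morphism with image in $E^\fix$. If $\theta\in H^1(G_S,E^\vee)$ vanishes at all $v\notin S$, then its image in $H^1(G_S,U^\vee)$ is zero.
\end{keylem}
\begin{proof}
Replacing $U$ by $f(U)$, we may assume $U\subset E^\fix$. Represent $\theta$ by a cocycle. We claim that
\begin{equation}\label{eq:orth}
\theta(g)\ \text{ vanishes on }\ E^g\qquad\text{for all }g\in\Omega.
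\end{equation}
If $g$ is a Frobenius element, then $\theta(g)\in(g-1)E^\vee$ by hypothesis, and this space is the annihilator of $E^g$. The subspace $E^g$ varies continuously on $\Omega$, so the condition is closed in $\Omega$. The claim follows by density.

Let $N$ be the kernel of $G_S\to\cG$. For $n\in N$ and $g\in\Omega$ we have
\[ ng\in\Omega,\qquad E^{ng}=E^g,\qquad\theta(ng)=\theta(n)+\theta(g). \]
By \eqref{eq:orth}, $\theta(n)$ vanishes on $E^\fix$ and hence on $U$. So the image $\eta$ of $\theta$ is a continuous cocycle $\cG\to U^\vee$. It is analytic, since $g\mapsto(\eta(g),g)$ is a continuous homomorphism of $p$-adic Lie groups $\cG\to U^\vee\rtimes\cG$.

Fix a Frobenius element $F$. As $F-1$ is invertible on $U^\vee$, we may change $\eta$ by a coboundary so that $\eta(F)=0$. Then $\eta(FgF^{-1})=F\eta(g)$. Thus the differential
\[ d\eta:\mathrm{Lie}(\cG)\lra U^\vee \]
commutes with $F$. The group $\cG$ preserves the weight filtration of $E$, so the weights of $F$ on $\mathrm{Lie}(\cG)$ are $\le0$. The weight of $U^\vee$ is positive. Hence $d\eta=0$, and $\eta$ vanishes on an open subgroup. Its class is then zero by corestriction.
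\end{proof}

\begin{cor}\label{cor:key}
In the same situation, $\Sh^2_S(U(1))\to H^2(G_S,E(1))$ is zero for large $S$.
\end{cor}
\begin{proof}
For large $S$, the key lemma applies to every element of $\Sh^1_S(E^\vee)$. So $\Sh^1_S(E^\vee)\to\Sh^1_S(U^\vee)$ is zero. Now use (G1).
\end{proof}

\subsection{Cup products with units}
We say that classes $\xi_1,\dots,\xi_a\in H^1(G_S,U)$ \emph{generate} $U$ if there is no proper subrepresentation $U'\subset U$ such that they all vanish in $H^1(G_S,U/U')$.

\begin{thm}\label{thm:cup}
Let $U$ be pure of negative weight, with $H^0(k_v,U^\vee)=0$ for all finite $v$. Assume that $\xi_1,\dots,\xi_a$ generate $U$. Then for large $S$, the group $H^2(G_S,U(1))$ is spanned by the classes $\xi_j\cup c$ with $c\in\OO_S^\times$.
\end{thm}
\begin{proof}
The $\xi_j$ define an extension $0\to U\to E\to\qp^a\to0$. For a Frobenius element $F\in\Omega$ we have $E^F\simeq\qp^a$. So $E^\fix$ surjects onto $\qp^a$. The extension therefore splits modulo $U'=U\cap E^\fix$, and the hypothesis gives $U\subset E^\fix$.

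Local duality shows that $\Sh^2_S(U(1))=H^2(G_S,U(1))$. By Corollary \ref{cor:key}, the connecting map
\[ (\OO_S^\times\otimes\qp)^a=H^1(G_S,\qp(1))^a\lra H^2(G_S,U(1)) \]
is surjective for large $S$. Up to sign it is the cup product with the $\xi_j$.
\end{proof}

Generating classes always exist after a finite extension, even if $U$ is not semisimple.

\begin{prop}\label{prop:gen}
Let $U\ne0$ be pure of negative weight. There is a finite extension $k'/k$ such that, for large $S$, finitely many classes of $H^1(G_{k',S},U)$ generate $U$.
\end{prop}
\begin{proof}
We use a theorem of Harris (\cite{Ha}; see also \cite{BLLS}). Let $\cG$ be an infinite uniform pro-$p$ group, put $\cG_n=\cG^{p^n}$, and let $M$ be a finitely generated $\zp[[\cG]]$-module of rank $\rho$. Then
\[ \mathrm{rank}_{\zp}M_{\cG_n}=\rho\,[\cG:\cG_n]+o([\cG:\cG_n]). \]

After extending $k$, we may assume that $k$ is totally imaginary and that the image $\cG$ of $G_S$ in $\GL(U)$ is uniform. Let $N$ be the kernel of $G_S\to\cG$ and let $M$ be its maximal abelian pro-$p$ quotient. The group $H^1(N,\Z/p)^{\cG}$ is finite, so $M$ is finitely generated over $\zp[[\cG]]$. Let $\rho$ be its rank. Let $k_n$ be the fixed field of $\cG_n$ and put $d_n=[k_n:k]$.

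Let $W$ be any representation of $\cG$, with a stable lattice $T$. The module $M\otimes T^\vee$ has rank $\rho\dim W$. By Harris's theorem,
\begin{equation}\label{eq:growth}
\dim\Hom_{\cG_n}(M,W)=\rho\,d_n\dim W+o(d_n).
\end{equation}
The dimensions of $H^q(\cG_n,W)$ are bounded, by Lazard's comparison with Lie algebra cohomology \cite{Lz}. So the restriction map
\begin{equation}\label{eq:res}
H^1(G_{k_n,S},W)\lra\Hom_{\cG_n}(M,W)
\end{equation}
has kernel and cokernel of bounded dimension. For $W=\qp$ its source has dimension at least $[k_n:\Q]/2$. Hence $\rho>0$.

Let $U_n\subset U$ be the span of the values on $N$ of all classes in $H^1(G_{k_n,S},U)$. These subspaces are $\cG$-stable and increase with $n$. Let $U_\infty$ be their eventual value. For $W=U$, the map \eqref{eq:res} has image in $\Hom_{\cG_n}(M,U_\infty)$. Comparing \eqref{eq:growth} for $U$ and for $U_\infty$ gives $U_\infty=U$.

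Take $k'=k_n$ with $U_n=U$. A class which vanishes modulo $U'$ maps $N$ into $U'$. So a basis of $H^1(G_{k',S},U)$ generates $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}\,{\rm(1)}]
Apply Proposition \ref{prop:gen} to $U=H^i(\ol X)(r-1)$. Then apply Theorem \ref{thm:cup} over $k'$; its local hypothesis holds by Lemma \ref{lem:local}\,(2). It remains to note that corestriction is surjective.
\end{proof}

\section{Finiteness of torsion in higher Chow groups}\label{s:tors}

\subsection{A criterion for finiteness}
In this section $m\ge2$, and we put
\[ j:=2r-m,\qquad V:=H^{j-1}(\ol X)(r),\qquad U:=H^{j-2}(\ol X)(r-1). \]
The weights of $V$ and $U(1)$ are $-m-1$ and $-m-2$. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
0\lra H^2(G_S,U(1))\lra H^j(\cX_S,\qp(r))\lra H^1(G_S,V)\lra0.
\end{equation}
By (G2), it does not change when $S$ is enlarged.

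We need the following properties of the higher Chow groups of $\cX_S$ (\cite{Ge}, Theorem 1.2, together with \cite{Vo}; see \cite{Sp} for products). Their limit over $S$ is the higher Chow group of $X$. The cycle map
\begin{equation}\label{eq:BL}
\CH^r(\cX_S,m;\Z/p^n)\lra H^j(\cX_S,\mu_{p^n}^{\otimes r})
\end{equation}
is bijective for $m\ge r$ and injective for $m=r-1$. Cycle maps commute with multiplication by units and with finite \'etale push-forward. Write
\[ \varrho_S:\CH^r(\cX_S,m)\otimes\qp\lra H^j(\cX_S,\qp(r)) \]
for the $p$-adic cycle map. Its composite with the projection to $H^1(G_S,V)$ is the regulator.

\begin{lem}\label{lem:crit}
If $m\ge r-1$ and $\varrho_S$ is surjective, then $\CH^r(\cX_S,m-1)_\ptor$ is finite. The converse holds if $m\ge r$.
\end{lem}
\begin{proof}
Put $M=\CH^r(\cX_S,m)$ and $M'=\CH^r(\cX_S,m-1)$. There are exact sequences
\[ 0\lra M/p^n\lra\CH^r(\cX_S,m;\Z/p^n)\lra{}_{p^n}M'\lra0. \]
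All the terms are finite, since the target of \eqref{eq:BL} is finite. So $M'_\ptor$ is cofinitely generated. It is finite if and only if the torsion-free module $T_pM'$ vanishes. In the limit we get
\begin{equation}\label{eq:limit}
0\lra\varprojlim M/p^n\lra L\lra T_pM'\lra0.
\end{equation}
Here $L$ is a submodule of the finitely generated module $H^j(\cX_S,\zp(r))$, with equality if $m\ge r$. The first term is the image of $M\otimes\zp$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:prod}
Let $k'/k$ be a finite extension with $H^0(k'_w,U^\vee)=0$ for all finite places $w$. Assume that the regulators of finitely many elements $z_1,\dots,z_a\in\CH^{r-1}(X_{k'},m-1)$ generate $U$. Then for large $S$, the subspace $H^2(G_S,U(1))$ in \eqref{eq:leray} is spanned by the classes $\varrho_S(N_{k'/k}(z_l\cdot c))$, where $c$ runs through the $S$-units of $k'$.
\end{prop}
\begin{proof}
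For large $S$, the extension $k'/k$ is unramified outside $S$ and the $z_l$ extend to the model. The classes of $z_l$ and of $c$ lie in the first step of the Leray filtration. So their product lies in the second step, where it equals $\pm\reg(z_l)\cup c$. Apply Theorem \ref{thm:cup} over $k'$ and take corestrictions.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{ss:B}
Let $m\ge r\ge2$, so that $j\le r$. By Lemma \ref{lem:local}\,(1), the de Rham condition is automatic for $V$ and for $U$. In particular $H^1_g(k,V)=H^1(G_S,V)$.

(1) Suppose $U\neq0$, and choose $k'$ as in Proposition \ref{prop:gen}. By {\bf S}$(r-1,m-1)$, the generating classes are $\qp$-linear combinations of finitely many regulators. These regulators also generate $U$. By Lemma \ref{lem:local}\,(2) and Proposition \ref{prop:prod}, the image of $\varrho_S$ contains $H^2(G_S,U(1))$ for large $S$. This is trivially true if $U=0$.

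By {\bf S}$(r,m)$, the image of $\varrho_S$ surjects onto $H^1(G_S,V)$ for large $S$. So $\varrho_S$ is surjective, and Lemma \ref{lem:crit} applies.

(2) The map $\varrho_S$ is surjective by Lemma \ref{lem:crit}. The assertion follows from \eqref{eq:leray}. \qed

\subsection{Proof of Theorem \ref{thmE}}
Put $A=E_1\times E_2$ and $(r,m)=(3,2)$. Then $V=H^3(\ol X)(3)=0$ and
\[ U=(\NS(\ol X)\otimes\qp(1))\oplus W, \]
where $W$ is the transcendental part of $H^2(\ol A)(2)$. It is a summand of $V_pE_1\otimes V_pE_2$. By the theorems of Serre \cite{Se2} and Faltings \cite{Fa}, $W$ is irreducible under every open subgroup of $G_k$. In view of Lemma \ref{lem:crit} and \eqref{eq:leray}, it suffices to verify the two hypotheses of Proposition \ref{prop:prod}.

We start with the local hypothesis, which is clear for the first summand. A non-zero element of $H^0(k'_w,W^\vee)$ would give a non-zero map $V_pE_1\to(V_pE_2)^\vee$ of local representations. Since $E_1$ has potentially good reduction, Frobenius has weight $-1$ on the source. Its weights on the target lie in $\{0,1,2\}$. For $w\mid p$ these statements refer to the associated filtered $\varphi$-modules. So there is no such map.

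Next we find an element of $\CH^2(A_{k'},1)$ whose regulator has non-zero $W$-component. There is a good place $v\nmid 6p$ at which the reductions of $E_1$ and $E_2$ are geometrically isogenous. Indeed, by Charles \cite{Ch} there are infinitely many. The reduction $A_v$ then has larger geometric Picard number than $A$. So over some finite extension $K/k_v$, it carries a divisor whose class has non-zero component in $W(-1)$.

Spiess \cite{Spi} proved that for a product of elliptic curves with good reduction over a local field, the boundary map from $\CH^2(A_K,1)$ to the Picard group of the special fibre has torsion cokernel. The restriction of a regulator to inertia is, up to sign, the class of the boundary. We obtain $z\in\CH^2(A_K,1)$ with non-zero regulator in $H^1(K,W)$.

Spread $z$ out over a smooth connected $k$-variety $B$. Its class in $H^1(\pi_1(B),W)$ is non-zero. Consider the image of $\pi_1(B)$ in the automorphism group of the corresponding extension. By Hilbert irreducibility for $p$-adic Lie groups (\cite{Se3}, \S10.6), the Galois group of some closed point $b$ maps onto an open subgroup of this image. So the specialization $z_b$ has non-zero regulator in $H^1(k(b),W)$. We transfer $z_b$ to $X$ by the Kummer correspondence.

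Let $k'\supset k(b)$ be a number field over which divisors $D_l$ forming a basis of $\NS(\ol X)$ are defined. The representation $U$ is semisimple. If the regulators of the products of the $D_l$ with $2\in k'^\times$ vanish modulo $U'$, then $U'$ contains the first summand of $U$. If the regulator of $z_b$ also vanishes modulo $U'$, then $U'=U$. So these elements generate $U$. \qed

\section{Complements of hyperplane sections}\label{s:geom}

\subsection{Statement of the result}
Let $X$ be smooth, projective and geometrically connected of dimension $d\ge1$. For a smooth linear section $Z$ of dimension $e<d$, let $\Van(Z)\subset H^e(\ol Z)$ be the orthogonal complement of the image of $H^e(\ol X)$. By the weak Lefschetz theorem, this is the vanishing cohomology of $Z$ in any smooth linear section of dimension $e+1$ containing it.

We embed $X$ by a high power of an ample line bundle, so that $\Van(Z)\ne0$ for all such $Z$. This is possible because the Euler characteristics of the sections are unbounded.

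Hyperplane sections $D_1,\dots,D_s$ are called \emph{transversal} if all their partial intersections are smooth of the expected dimension. We then put
\[ Y_j:=X\setminus(D_1\cup\dots\cup D_j),\qquad Y_0:=X. \]

\begin{prop}\label{prop:geom}
Let $1\le s\le d$ with $d-s$ even. There are transversal hyperplane sections $D_1,\dots,D_s$ over $k$ with the following property. For
\[ E:=H^d(\ol Y_s)\big(\tfrac{d+s}2\big), \]
the subspace $E^\fix$ contains the image of $H^d(\ol X)(\frac{d+s}2)$.
\end{prop}

Theorem \ref{thmD}\,(2) follows from this proposition with $s=2r-d-2$ and from Corollary \ref{cor:key}.

\subsection{Monodromy}
In this subsection we work over $\C$ and omit Tate twists. Let $B$ be the variety of transversal $s$-tuples and put $\Gamma:=\pi_1(B(\C))$. Put $Z:=D_1\cap\dots\cap D_s$.

By the weight spectral sequence \cite{De}, the iterated residue
\[ \Res:H^d(Y_s)\lra H^{d-s}(Z) \]
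has image $\Van(Z)$, and its kernel is the part of weight $<d+s$.

We recall some facts from Lefschetz theory \cite{La}. The intersection form on $\Van(Z)$ is non-degenerate. The vanishing cycles span $\Van(Z)$ and are conjugate up to sign. The group $\Gamma$ acts irreducibly on $\Van(Z)$. If $\dim Z$ is even, some element of $\Gamma$ acts as a reflection.

\begin{lem}\label{lem:tube}
For $s=1$, the elements $\gamma a-a$ with $\gamma\in\Gamma$ and $a\in H^d(Y_1)$ span $H^d(Y_1)$.
\end{lem}
\begin{proof}
Duality identifies $H^d(Y_1)$ with $H_d(X,D_1)$, and the residue with the boundary map $\partial$. Choose a Lefschetz pencil through $D_1$. Its thimbles $\Delta_l$ span $H_d(X,D_1)$. The associated loops $\gamma_l$ act by
\[ \gamma_la=a\pm\langle\partial a,\partial\Delta_l\rangle\,\Delta_l \]
(\cite{La}, \S\S5--6). Since $\Van(D_1)\ne0$, each vanishing cycle $\partial\Delta_l$ is non-zero. So $\langle\partial a,\partial\Delta_l\rangle\ne0$ for some $a$, and $\Delta_l$ lies in the span in question.
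\end{proof}

\begin{lem}\label{lem:mono}
Let $1\le s\le d$. A $\Gamma$-stable subspace $E'\subset H^d(Y_s)$ with $\Res(E')=\Van(Z)$ contains the image of $H^d(X)$.
\end{lem}
\begin{proof}
Suppose first that $s=1$. Then $H^d(Y_1)/E'$ is a quotient of $H^d(X)$, so $\Gamma$ acts trivially on it. It vanishes by Lemma \ref{lem:tube}.

Let $s\ge2$, and consider the exact sequence
\[ H^d(Y_{s-1})\lra H^d(Y_s)\overset{\partial}{\lra}H^{d-1}(D_s\cap Y_{s-1}). \]
We use twice that passing to a dense Zariski open subset of a smooth parameter space does not change a monodromy group.

First move $D_1,\dots,D_{s-1}$ with $D_s$ fixed. The induction hypothesis applies to the variety $D_s$ and the subspace $\partial E'$. It shows that $\partial E'$ contains the image of $H^{d-1}(D_s)$. Now let $a\in H^d(X\setminus D_s)$, and denote its restriction to $Y_s$ by the same letter. We find $e\in E'$ with $\partial e=\partial a$. So $e=a+b$, where $b$ comes from $H^d(Y_{s-1})$.

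Next let $\gamma$ be a loop which moves only $D_s$. It fixes $b$, so
\[ \gamma a-a=\gamma e-e\in E'. \]
By Lemma \ref{lem:tube}, $E'$ contains the image of $H^d(X\setminus D_s)$. In particular it contains the image of $H^d(X)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:geom}}
The spaces $E$ form a lisse sheaf on $B$, which is open in a product of projective spaces over $k$. By Hilbert irreducibility (\cite{Se3}, \S10.6), there is a point of $B(k)$ at which $G_k$ and $\pi_1(B)$ have the same image in $\GL(E)$. We choose such a point. Then $E^\fix$ is $\Gamma$-stable.

The residue induces a surjection
\[ E\lra R:=\Van(Z)\big(\tfrac{d-s}2\big) \]
whose kernel has negative weights. The group $G_S$ acts on $R$ by orthogonal transformations, and its image contains a reflection. So the open set of those $g$ with $\det(-g\mid R)=-1$ is not empty. Every such $g$ has the eigenvalue $1$ on $R$, because an orthogonal transformation of determinant $-1$ has the eigenvalue $-1$.

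This open set meets the dense open set $\Omega$, and the intersection contains a Frobenius element $F$. By weights, $E^F\simeq R^F\ne0$. So the image of $E^\fix$ in $R$ is non-zero. It is all of $R$ by irreducibility. Lemma \ref{lem:mono} completes the proof. \qed

\section{Vanishing of a Selmer group}\label{s:van}

In this section we prove Theorem \ref{thmA}. Its hypothesis is in force throughout.

\subsection{Reductions}
We have $\Sh^1_S(V^D)\subset\Sel_S(V)$. Moreover $\Sel_S(V)=\Sel(V)$, because $V^D$ has positive weight and so its unramified local classes vanish at good places. Thus (2) follows from (1), by (G1) and Lemma \ref{lem:local}\,(2). Assertion (3) follows from (1) and \eqref{eq:dim}. It remains to prove (1). For this we may replace $k$ by a finite extension.

Suppose first that $r\ge i+2$, or equivalently $m-1\ge r$. By Lemma \ref{lem:local}, $\Sel(V)$ is dual to $H^2(G_S,V)$. Apply the argument of \S\ref{ss:B} in bidegree $(r,m-1)$. It shows that $H^2(G_S,V)$ is spanned by the cycle classes of elements of $\CH^r(\cX_S,m-1)$ whose regulators are zero. By {\bf I}$(r,m-1)$ these elements are torsion on $X$. They are then torsion on $\cX_{S'}$ for some $S'\supset S$. Hence $H^2(G_S,V)=H^2(G_{S'},V)=0$.

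In general, the weak and hard Lefschetz theorems show that $V$ is a direct summand of a sum of twisted primitive middle cohomology groups of linear sections of $X$, all of the same weight. We are thus reduced to the following statement.

\begin{prop}\label{prop:main}
Let $X$ be as in \S\ref{s:geom}, and let $P\subset H^d(\ol X)$ be the primitive part. If $(d+3)/2\le r\le d+1$, then $\Sel(P(r))=0$.
\end{prop}

\subsection{Regulator maps of open varieties}
For a smooth variety $Y$, write $H^q_M(Y,r):=\CH^r(Y,2r-q)\otimes\qp$. Let $D_1,D_2,\dots$ be transversal hyperplane sections of a smooth projective variety $X$ of pure dimension $d\ge0$. Put
\[ s:=2r-d-2,\qquad B_j:=H^d(\ol Y_j)(r), \]
and assume $0\le j\le s\le d$. The representation $B_j$ is mixed, with weights $\le j-s-2\le-2$. There is a regulator map
\[ \reg:H^{d+1}_M(Y_j,r)\lra H^1_g(k,B_j), \]
compatible with restriction, residue and Gysin maps. For the fact that $B_j$ and the regulator classes are de Rham, see \cite{NN}, Theorem B, and \cite{DN}.

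For $j\ge1$, let $A_j$ be the image and $C_j$ the cokernel of $B_{j-1}\to B_j$. Put $Y'_{j-1}:=D_j\cap Y_{j-1}$. The residue identifies $C_j$ with the kernel of the Gysin map
\[ B'_{j-1}:=H^{d-1}(\ol Y{}'_{j-1})(r-1)\lra H^{d+1}(\ol Y_{j-1})(r). \]
Note that passing from $(X,r)$ to $(D_j,r-1)$ lowers both $d$ and $s$ by one.

\begin{lem}\label{lem:split}
We have $P(r)\simeq A_1$, and $B_{j-1}\simeq A_j$ for $j\ge2$. In particular $B_{j-1}\to A_j$ always has a Galois-equivariant section.
\end{lem}
\begin{proof}
Apply the weak Lefschetz theorem to every intersection of some of $D_1,\dots,D_{j-1}$. The Gysin sequences then give $H^q(\ol Y_{j-1},\ol Y{}'_{j-1})=0$ for $q<d$. So $H^{d-2}(\ol Y_{j-1})\to H^{d-2}(\ol Y{}'_{j-1})$ is bijective.

Consequently the kernel of $B_{j-1}\to B_j$ is the image of multiplication by the hyperplane class. For $j=1$ this image is a complement of $P(r)$. For $j\ge2$ the hyperplane class vanishes on $Y_{j-1}$.
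\end{proof}

\begin{lem}\label{lem:aff}
If $1\le j\le s-1$, then $H^{d+2}_M(Y_j,r)=0$.
\end{lem}
\begin{proof}
For $j=1$ we use the localization sequence
\begin{align*}
H^d_M(D_1,r-1)\overset{\alpha}{\lra}H^{d+2}_M(X,r)&\lra H^{d+2}_M(Y_1,r)\\
&\lra H^{d+1}_M(D_1,r-1)\overset{\beta}{\lra}H^{d+3}_M(X,r).
\end{align*}
The four groups attached to $D_1$ and $X$ are higher Chow groups with second index $s$ or $s-1$, and $s-1\ge1$. By hypothesis they are identified with Selmer groups. The maps $\alpha$ and $\beta$ are induced by the Gysin maps
\[ H^{d-1}(\ol D_1)(-1)\lra H^{d+1}(\ol X),\qquad H^d(\ol D_1)(-1)\lra H^{d+2}(\ol X). \]
The first is split surjective by the hard Lefschetz theorem. The second is bijective by the weak Lefschetz theorem. So $\alpha$ is surjective and $\beta$ is injective.

For $j\ge2$, the outer terms of the exact sequence
\[ H^{d+2}_M(Y_{j-1},r)\lra H^{d+2}_M(Y_j,r)\lra H^{d+1}_M(Y'_{j-1},r-1) \]
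vanish by induction on $j$.
\end{proof}

\begin{lem}\label{lem:surj}
\begin{enumerate}
\item[(1)] For $0\le j\le s$, the map $\reg:H^{d+1}_M(Y_j,r)\to H^1_g(k,B_j)$ is surjective.
\item[(2)] For $1\le j\le s$, its composite with $H^1_g(k,B_j)\to H^1_g(k,C_j)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $j$, for all $(X,r)$ at once. For $j=0$, assertion (1) is {\bf S}$(r,s+1)$.

Let $j\ge1$ and $x\in H^1_g(k,C_j)$. By (1) for $(D_j,r-1)$, the image of $x$ in $H^1_g(k,B'_{j-1})$ is the regulator of some $z\in H^d_M(Y'_{j-1},r-1)$.

We claim that the image of $z$ in $H^{d+2}_M(Y_{j-1},r)$ is zero. For $j\ge2$ this follows from Lemma \ref{lem:aff}. For $j=1$ the regulator of this image vanishes, because $C_1$ is the kernel of the Gysin map. So the claim follows from {\bf I}$(r,s)$.

Thus $z$ is the residue of some $\tilde z\in H^{d+1}_M(Y_j,r)$. The map $H^1(k,C_j)\to H^1(k,B'_{j-1})$ is injective, since $B'_{j-1}$ has negative weights. So $\reg(\tilde z)$ maps to $\pm x$. This proves (2).

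Now let $y\in H^1_g(k,B_j)$. After subtracting a regulator we may assume, by (2), that $y$ comes from a class $y'\in H^1(k,A_j)$. The extension defined by $y'$ is a subrepresentation of the one defined by $y$. Hence $y'\in H^1_g(k,A_j)$. By Lemma \ref{lem:split}, $y'$ lifts to $H^1_g(k,B_{j-1})$. The lift is a regulator by induction, which proves (1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
We have $1\le s\le d$, and $d-s$ is even. Choose $D_1,\dots,D_s$ as in Proposition \ref{prop:geom}. Then $E=B_s(-1)$ and $E^\vee=B_s^D$. Take $S$ so large that $\Sel_S(B_s)=\Sel(B_s)$.

Let $1\le j\le s$. By Lemma \ref{lem:surj}\,(2), every class in $H^1_g(G_S,C_j)$ lifts to a class $y\in H^1_g(k,B_j)$. For $v\notin S$, the restriction of $y$ to the inertia group at $v$ lies in $H^0(k_v,A_j(-1))$. This group is zero, because $A_j$ has weights $\le-3$. So
\[ H^1_g(G_S,B_j)\lra H^1_g(G_S,C_j) \]
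is surjective. By Lemma \ref{lem:lift}, so is $\Sel_S(B_j)\to\Sel_S(A_j)$. Using Lemma \ref{lem:split}, we compose these maps to obtain a surjection
\[ \Sel(B_s)=\Sel_S(B_s)\lra\Sel_S(B_{s-1})\lra\cdots\lra\Sel_S(B_1)\lra\Sel_S(P(r)). \]

On the other hand, every element of $\Sel(B_s)$ is a class in $H^1(G_S,E^\vee)$ which vanishes at all $v\notin S$. The representation $P(r-1)$ has weight $-s<0$, and its image lies in $E^\fix$ by Proposition \ref{prop:geom}. By Key Lemma \ref{key} the composite is zero. Hence $\Sel(P(r))=0$. This proves Proposition \ref{prop:main} and Theorem \ref{thmA}. \qed

\section{Converse result}\label{s:conv}

We prove Theorem \ref{thmC}. We keep the notation $j$, $U$, $V$ of \S\ref{s:tors} and write $X$ for $X'$. Theorem \ref{thmB}\,(1) for $r=2$ involves the conditions {\bf S}$(1,m)$. These always hold: for $m=1$ by Kummer theory, and for $m\ge2$ because the target is zero.

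\subsection{Proof that (a) implies (b)}
Condition {\bf F1} follows from Theorem \ref{thmB}\,(1). The cycle class of a product $z\cdot c$ lies in the subspace $H^2(G_S,U(1))$ of \eqref{eq:leray}. So its regulator is zero, and {\bf F3} follows from {\bf I}$(r,m)$.

Let $\Lambda$ be the quotient of $\CH^r(X,m)\otimes\Z_{(p)}$ by its torsion. Let $T\subset V$ be the image of integral cohomology. The group $H^1(G_S,T)$ is finitely generated. It does not depend on $S$, since $H^0(k_v,T(-1))=0$ for $v\notin S$.

Let $e$ be the order of the finite group $H^0(k,H^j(\ol X,\zp(r)))$. Then $e\cdot\reg(\Lambda)$ lies in the image of $H^1(G_S,T)$. So $\Lambda$ is bounded in the finite-dimensional space $\Lambda\otimes\qp\simeq H^1_g(k,V)$. Its coordinates in a basis of $\Lambda\otimes\Q$ therefore have bounded denominators at $p$. This gives {\bf F2}. \qed

\subsection{Proof that (b) implies (a)}
By Theorem \ref{thmB}\,(2), {\bf F1} gives all the conditions {\bf S}$(r,m)$. As in \S\ref{ss:B}, the space $H^2(G_S,U(1))$ is then spanned by the classes of finitely many norms of products $z\cdot c$. By {\bf F3} these products become torsion when $S$ is enlarged. Hence $H^2(G_S,U(1))=0$, and \eqref{eq:leray} gives
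\[ H^j(\cX_S,\qp(r))\simeq H^1_g(k,V). \]

Put $M=\CH^r(\cX_S,m)$. By {\bf F2}, the map $M\otimes\Z_{(p)}\to\Lambda$ is surjective for large $S$. So $\varprojlim M/p^n$ surjects onto $\Lambda\otimes\zp$. By \eqref{eq:limit} it also embeds in $H^j(\cX_S,\zp(r))$. Therefore
\[ \dim\CH^r(X,m)\otimes\qp\le\dim H^1_g(k,V). \]
The surjection $\reg^{r,m}$ is thus bijective. \qed

\end{document}
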